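# Finite-time blow-up and a sharp threshold for global existence for the averaged Euler and second-grade fluid equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marsden, Ratiu and Shkoller proved that the averaged Euler equations and their viscous version, with no-slip boundary conditions, are locally well posed in $H^s$ for $s>n/2+1$. For $n=2,3$ we show that these solutions can blow up in finite time for every $s<(n+3)/2$, with or without viscosity. The data can be arbitrarily small in $H^{n/2+1}$ and the lifespan arbitrarily short. The three-dimensional examples are axisymmetric without swirl. In that class the exponent is exact: for $s\ge3$ we extend both the existence theorem and the inviscid limit to all times.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a smooth bounded domain, $\alpha>0$ and $\nu\ge0$. We study

$$
\begin{gathered}
\partial_tv+u\cdot\nabla v+\sum_jv_j\nabla u_j+\nabla p=\nu\Delta u,\\
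v=u-\alpha^2\Delta u,\qquad \operatorname{div}u=0,\qquad u|_{\partial\Omega}=0 .
\end{gathered}\tag{1.1}
$$

For $\nu>0$ these are the second-grade fluid equations. For $\nu=0$ they are the averaged Euler equations. These describe the geodesics of the right-invariant $H^1$ metric on the group $\mathcal D^s_{\mu,0}$ of volume-preserving $H^s$ diffeomorphisms fixing $\partial\Omega$. Let $V^s$ be the space of divergence-free $H^s$ fields vanishing on $\partial\Omega$.

### Known results

Marsden, Ratiu and Shkoller [15] proved that (1.1) is locally well posed in $V^s$ for $s>n/2+1$, and that solutions converge as $\nu\to0$ on a short time interval. See also [19]. The main results on the lifespan are the following.

* In two dimensions, $H^3$ solutions are global [6]. So are inviscid weak solutions in the plane for which $\operatorname{curl}v_0$ is a finite measure [17]. Theorem 2.1 of [20] states global existence in $V^s$ for all $s>2$. Its proof, however, uses $\operatorname{curl}v\in L^2$, which the hypotheses provide only for $s\ge3$.
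* In three dimensions, small $H^3$ solutions are global if $\nu>0$ [5]. Axisymmetric solutions without swirl are global under a weighted assumption at the axis: $u_0\in H^3$ and $\operatorname{curl}v_0/r\in L^2$ in [4], or, for $\nu=0$ in $\mathbb R^3$, $\operatorname{curl}v_0/r\in L^p_c$ with $p>3/2$ in [12]. The latter paper also constructs global weak solutions when $\operatorname{curl}v_0/r$ is a compactly supported measure.
* For general three-dimensional data there are continuation criteria [10]. Global existence is listed as open in [12, 13].

To our knowledge, no solution given by the local theory was known to blow up. The known singularities for the Euler equations, such as those in [1, 7, 8, 18], concern the case $\alpha=0$.

### New results

Let $n\in\{2,3\}$ and $G=O(n-1)\times O(1)$. **Throughout, $\Omega$ is smooth, bounded and $G$-invariant, contains the origin, and has connected complement.** A ball is an example. A vector field is *symmetric* if $u(gx)=gu(x)$ for all $g\in G$. For $n=3$, symmetric fields are axisymmetric without swirl.

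**Theorem 1 (blow-up).** *Let $n\in\{2,3\}$, $\alpha>0$, $\nu\ge0$ and $\delta>0$. There are $T\in(0,\delta)$ and a symmetric solution $u$ of (1.1) on $[0,T)$ with the following properties.*

*(a) $u\in C([0,T);H^s)\cap L^\infty_{\rm loc}([0,T);W^{2,p})$ for all $s<(n+3)/2$ and all $p<\infty$. In particular $u_0\in C^{1,\gamma}$ for all $\gamma<1$.*

*(b) $\|u_0\|_{H^{n/2+1}}<\delta$.*

*(c) As $t\uparrow T$, $\ \|\nabla u(t)\|_{L^\infty}\asymp(T-t)^{-5/4}$ and $\|u(t)\|_{H^{n/2+1}}\to\infty$.*

**Theorem 2 (global existence).** *Let $n=3$ and $s\ge3$, and let $u_0\in V^s$ be axisymmetric without swirl. For every $\nu\ge0$ the solution $u^\nu$ belongs to $C([0,\infty);V^s)$. Moreover $u^\nu\to u^0$ in $C([0,T];H^s)$ as $\nu\to0$, for every $T<\infty$.*

Theorem 2 needs no weighted assumption. For $s=3$, $\operatorname{curl}v_0/r$ need not even be integrable. Together with uniqueness (Lemma 2.1), the two theorems give the following.

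**Corollary 3.** *Let $n\in\{2,3\}$, $\alpha>0$ and $\nu\ge0$.*

1. *For $n/2+1<s<(n+3)/2$, the local existence theorem of [15] cannot be made global, and $\mathcal D^s_{\mu,0}$ is geodesically incomplete. In particular, the statement of [20, Theorem 2.1] fails for $2<s<5/2$.*
2. *The theorem of [15] fails at $s=n/2+1$. For each $\delta>0$, some datum of $H^{n/2+1}$ norm less than $\delta$ has no solution in $L^\infty(0,\delta;H^{n/2+1})$.*
3. *Let $n=3$ and $s>5/2$. All axisymmetric swirl-free solutions in $V^s$ are global if and only if $s\ge3$.*

We do not decide whether smooth three-dimensional data can blow up. The range $5/2\le s<3$ in two dimensions also remains open.

### The method

The singular solution is close to a hyperbolic flow whose strain at distance $e^{-R}$ from the origin is $A(R)$, where $\int^\infty dR/A<\infty$. Potential vorticity streams in along the axis and sustains this strain. It surrounds a hole that closes in finite time.

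We do not prescribe the initial datum. Instead we prescribe the potential vorticity of each particle at the moment when it crosses the cone $|x'|=|x_n|$, and we apply Schauder's theorem. No stability analysis is then needed.

Several ideas come from work on the Euler equations. The splitting of the velocity into a hyperbolic part and a remainder follows Kiselev and Šverák [14]. Slow variation across scales as a small parameter is used in [7, 8]. A fixed point for an elliptic–transport system, with vorticity recovered along characteristics, is used in [18] for self-similar profiles. Large strain with bounded critical norm is the starting point of [2].

## 2. Preliminaries

### The Stokes operator and uniqueness

For $w\in L^p(\Omega)$, $1<p<\infty$, let $Kw$ be the solution $u$ of

$$u-\alpha^2\Delta u+\nabla\pi=w,\qquad\operatorname{div}u=0,\qquad u|_{\partial\Omega}=0 .$$

We use the standard Stokes estimates [9, Ch. IV]. The operator $K$ maps $W^{k,p}$ to $W^{k+2,p}$, and $H^\sigma$ to $H^{\sigma+2}$ for $\sigma\ge0$. For nonzero boundary values of zero flux, one adds their $W^{k+2-1/p,p}(\partial\Omega)$ norm to the estimate. The operator $K$ annihilates gradients and commutes with $G$.

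A *test field* is a divergence-free field in $C_c^\infty(\Omega)$. Put

$$\kappa=\nu/\alpha^2,\qquad [u,\varphi]=u\cdot\nabla\varphi-\varphi\cdot\nabla u,\qquad\langle u,\varphi\rangle=\int u\cdot\varphi+\alpha^2\nabla u:\nabla\varphi .$$

A *solution* is a field $u\in C([0,T);V^1)\cap L^\infty_{\rm loc}([0,T);H^2)$ that satisfies the weak form of (1.1):

$$
\frac d{dt}\int v\cdot\varphi=\int v\cdot[u,\varphi]+\kappa\int(u-v)\cdot\varphi\qquad\text{for all test fields }\varphi. \tag{2.1}
$$

**Lemma 2.1.** *Two solutions $u,\tilde u$ with the same datum coincide if $u\in L^\infty_{\rm loc}([0,T);W^{2,p})$ for some $p>n$. This condition holds if $u\in C([0,T);H^s)$ with $s>n/2+1$.*

*Proof.* By density, (2.1) holds for $\varphi\in V^1$, and both solutions are locally Lipschitz in time with values in $V^1$. Let $w=u-\tilde u$. Since $[u,w]=[\tilde u,w]\in H^1_0$,

$$\tfrac12\tfrac d{dt}\langle w,w\rangle+\nu\|\nabla w\|_2^2=\langle w,[u,w]\rangle .$$

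The only term with second derivatives of $w$ is $\alpha^2\int\nabla w:(u\cdot\nabla)\nabla w=0$. The other terms are bounded by $C\|u\|_{W^{2,p}}\|w\|_{H^1}^2$. Gronwall's inequality finishes the proof. ∎

### Potential vorticity

Write $x=(x',x_n)$ and

$$r=|x'|,\qquad z=|x_n|,\qquad e_r=(x'/r,0),\qquad e_z=\operatorname{sgn}(x_n)e_n .$$

Until Section 6, scalars are functions of $(r,z)$. A symmetric field has the form $w=w_re_r+w_ze_z$. Define

$$\operatorname{rot}w=\partial_rw_z-\partial_zw_r,\qquad\nabla^\perp\Psi=r^{2-n}(\partial_z\Psi\,e_r-\partial_r\Psi\,e_z).$$

Every symmetric test field is $\varphi=\nabla^\perp\Psi$, where $\Psi=-\int_0^r\xi^{n-2}\varphi_z(\xi,z)\,d\xi$. This function satisfies $|\Psi|\le Cr^{n-1}z$. It has compact support in $\Omega$, because it is locally constant off $\operatorname{supp}\varphi$ and $\mathbb R^n\setminus\Omega$ is connected.

For symmetric $w\in W^{1,p}$ and symmetric, Lipschitz, divergence-free $u$, direct computation gives

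$$
\int w\cdot\varphi=\int r^{2-n}(\operatorname{rot}w)\Psi,\qquad[u,\varphi]=\nabla^\perp(u\cdot\nabla\Psi). \tag{2.2}
$$

By averaging over $G$, symmetric fields need only be tested against symmetric test fields.

For a scalar $f$ on $\Omega$, extended by zero, define

$$
Pf=\begin{cases}-e_z\displaystyle\int_r^z\xi^{n-2}f(\xi,z)\,d\xi,&r<z,\\[2mm] \ \ e_r\,r^{n-2}\displaystyle\int_z^rf(r,\xi)\,d\xi,&z<r.\end{cases}
$$

Both integrals run inside a level set of $\max(r,z)$. Fubini's theorem gives

$$
\int Pf\cdot\nabla^\perp\Psi\,dx=\int f\Psi\,dx \tag{2.3}
$$

whenever $P|f|\in L^1$, $\Psi$ is Lipschitz and vanishes on $\{rz=0\}$, and $\nabla^\perp\Psi$ is bounded. Thus $KPf$ is the velocity with potential vorticity $r^{2-n}\operatorname{rot}v=f$. It makes sense even if $f$ is not integrable near the axis.

**Lemma 2.2.** *Let $q=r^{n-2}f$.*

*(a) If $q\in L^p$ with $1<p<\infty$, then $KPf=Kw$ for every symmetric $w\in W^{1,p}(\Omega)$ with $\operatorname{rot}w=q$. Moreover $\|KPf\|_{W^{3,p}}\le C\|q\|_p$.*

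*(b) If $|q|\le r^{-1-\sigma}$ with $0<\sigma<1/4$, then $KPf$ is bounded in $W^{2,p}$ for $1<p<1/\sigma$, and in $H^s$ for $s<(n+3)/2-2\sigma$. The bounds are independent of $f$.*

*Proof.* (a) Hölder's inequality gives $P|f|\in L^p$. By (2.2) and (2.3), $Pf-w$ is orthogonal to all test fields, so it is a gradient.

For the estimate, take for $w$ the whole-space Biot–Savart field of the vorticity $\operatorname{sgn}(x_1x_2)q$ if $n=2$, or $-\operatorname{sgn}(x_3)qe_\theta$ if $n=3$. It satisfies $\|w\|_{W^{1,p}(\Omega)}\le C\|q\|_p$.

(b) We have $|Pf|\le Cr^{-\sigma}$, which gives the $W^{2,p}$ bound. If $n=3$, then $q\in L^p$ for $p<2/(1+\sigma)$. The $H^s$ bound follows from (a) and Sobolev embedding.

If $n=2$, we may assume that $f$ is bounded, by truncation and dominated convergence. Let $1/2+\sigma<\beta<1$. The embedding $H^\beta(\mathbb R)\subset C^{\beta-1/2}$ gives

$$
\begin{aligned}\Big|\int\operatorname{sgn}(x_1x_2)\,q\phi\Big|&\le\int_{x_1>0}|q|\,|\phi(x_1,x_2)-\phi(-x_1,x_2)|\\&\le C\int_\Omega r^{\beta-\frac32-\sigma}\|\phi(\cdot,x_2)\|_{H^\beta(\mathbb R)}\,dx\le C\|\phi\|_{H^\beta(\mathbb R^2)}.\end{aligned}
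$$

Hence the Biot–Savart field is bounded in $H^{1-\beta}(\Omega)$, and $KPf$ is bounded in $H^{3-\beta}$. ∎

## 3. The strain generated by a stream of potential vorticity

After a dilation, which changes $\alpha$ and $\nu$, we may assume $\overline{B(0,3)}\subset\Omega$.

If $u$ solves (1.1) with viscosity $\nu/\mu$, then $\mu u(x,\mu t)$ solves it with viscosity $\nu$. Theorem 1 therefore follows from this statement.

> **(★)** There is $C_*=C_*(\Omega,\alpha)$ such that, for every $\nu\ge0$, there are symmetric solutions satisfying (a) and (c), with $T$ arbitrarily small and $\|u_0\|_{H^{n/2+1}}\le C_*$.

In Sections 3 and 4, the constants $c,C>0$ depend only on $\Omega$ and $\alpha$.

**Coordinates.** Set

$$m=\max(r,z),\quad R=-\log m,\quad\zeta=\log(r/z),\quad\lambda=-\tfrac1n\log(r^{n-1}z),$$

and $Z=\{m<1\}$. Then

$$R\le\lambda\le R+|\zeta|.\tag{3.1}$$

Let $\Lambda=\operatorname{diag}(1,\dots,1,-(n-1))$, so that $\Lambda x=\nabla^\perp(r^{n-1}z)$. By cutting off this stream function, fix a symmetric test field $\bar u$ with $\bar u=\Lambda x$ on $Z$. For a symmetric field $u$ we write

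$$a=u_r/r,\qquad b=-u_z/z .$$

**The profile.** For $0<\varepsilon\le1/200$, $N\ge10$ and $R\ge0$, define

$$
\rho(R)=\varepsilon\,\big(1+\varepsilon\min(R,N)\big)^{-3/4}\big(1+\varepsilon(R-N)_+\big)^4,\qquad A(R)=1+\int_0^R\rho .
$$

Since $|\rho'|\le4\varepsilon\rho$ and $\rho(0)=\varepsilon$,

$$
\rho(R')\le e^{|R-R'|/50}\rho(R),\qquad\rho\le4\varepsilon A,\qquad A(R)\le e^{R/50}. \tag{3.2}
$$

With $L=1+\varepsilon N$, we have $A(N+\xi/\varepsilon)\ge L^{1/4}(1+\xi^5/(5L))$ for $\xi\ge0$. This gives the first of the bounds

$$
\int_N^\infty\frac{dR}{A}\le C\varepsilon^{-1}L^{-1/20},\qquad\sum_{0\le j\le N+1}\big(\rho(j)^{3/2}+\rho(j)^2\big)\le C_\varepsilon. \tag{3.3}
$$

The second holds with $C_\varepsilon$ independent of $N$, because $\frac34\cdot\frac32>1$. For fixed $\varepsilon$ and $N$, we have $\rho\asymp R^4$ and $A\asymp R^5$ as $R\to\infty$.

For $h\ge10$ put $R_h=\min(R_+,h)$. Call a scalar $f$ **$h$-admissible** if $F=r^{n-1}zf$ satisfies

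$$0\le F\le\rho(R)\,e^{|\zeta|/10}\,\mathbf 1_{\{0\le R\le h+1\}},\tag{3.4}$$

$$F\ge\tfrac12\rho(R)\quad\text{where }-1\le\zeta\le0\text{ and }3\le R\le h-2.\tag{3.5}$$

**Lemma 3.1.** *There are $c_1,C_1>0$, depending only on $\Omega$ and $\alpha$, with the following property. Let $f$ be $h$-admissible, and let $W$ be symmetric with $\|W\|_{C^1(\overline\Omega)}\le\varepsilon$. Then $u=\bar u+W+KPf$ satisfies $|\nabla u|\le C_1A(R_h)$ in $\Omega$, and in $Z$*

$$
a\ge(c_1-C_1\varepsilon)A(R_h),\qquad|b-(n-1)a|\le C_1\big(\rho(R_h)+\varepsilon\big).\tag{3.6}
$$

*Proof.* **Step 1: shells.** By (3.4), $|Pf|\le10\rho(R)m^{-1}e^{|\zeta|/10}$. For integers $0\le j\le h+1$, let

$$\Sigma_j=\{j\le R<j+1\},\qquad w_j=\mathbf 1_{\Sigma_j}Pf=P(\mathbf 1_{\Sigma_j}f).$$

Since $e^{|\zeta|/10}\in L^4(\Sigma_0)$, scaling gives

$$\|w_j\|_p\le C\rho(j)e^{j(1-n/p)},\qquad1\le p\le4.\tag{3.7}$$

Let $E$ be the fundamental solution of the Stokes system:

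$$E=\frac1{4\pi}\Big(-I\log|x|+\frac{x\otimes x}{|x|^2}\Big)\quad(n=2),\qquad E=\frac1{8\pi}\Big(\frac I{|x|}+\frac{x\otimes x}{|x|^3}\Big)\quad(n=3).$$

Put $U_j=\alpha^{-2}E*w_j$ and $U=\sum_jU_j$. These fields are $C^1$, since $4>n$.

The difference $Y=KPf-U$ is divergence free and solves $Y-\alpha^2\Delta Y+\nabla\pi=-U$, with $Y=-U$ on $\partial\Omega$. The support of $Pf$ is at distance at least $1$ from $\partial\Omega$. The Stokes estimate, Young's inequality and (3.7) therefore give

$$
\|Y\|_{C^1}\le C\|Y\|_{W^{2,4}}\le C\|Pf\|_{3/2}\le C\varepsilon\sum_{j\ge0}e^{j/50-j/3}\le C\varepsilon.\tag{3.8}
$$

**Step 2: the effect of one shell.** We have $|\nabla^kE|\le C|x|^{2-n-k}$ for $k=1,2$. Hölder's inequality and (3.7) with $p=4$ give $\|\nabla U_j\|_\infty\le C\rho(j)$.

Now use (3.7) with $p=1$. If $R(x)\le j-3$, then $|\nabla U_j(x)|\le C\rho(j)e^{-(n-1)(j-R)}$. If $R(x)\ge j+3$, the mean value theorem gives $|\nabla U_j(x)-\nabla U_j(0)|\le C\rho(j)e^{-(R-j)}$. In all cases,

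$$
\big|\nabla U_j(x)-\mathbf 1_{\{j\le R(x)\}}\nabla U_j(0)\big|\le C\rho(j)e^{-|j-R(x)|}.\tag{3.9}
$$

**Step 3: the sign.** The matrix $\nabla U_j(0)$ is trace free and commutes with $G$, so it equals $s_j\Lambda$ for some number $s_j$. Differentiating $E$ gives

$$
(\partial_nE_{nk})_k=\frac1{2|S^{n-1}|}\,\frac x{|x|^n}\Big(1-\frac{nz^2}{|x|^2}\Big)=\frac1{2|S^{n-1}|}\nabla^\perp\frac{r^{n-1}z}{|x|^n}.
$$

Since $\nabla E$ is odd, (2.3) yields

$$(n-1)s_j=\frac1{2\alpha^2|S^{n-1}|}\int_{\Sigma_j}\frac{F}{|x|^n}\,dx .$$

Thus $0\le s_j\le C\rho(j)$. By (3.5), $s_j\ge c\rho(j)$ for $3\le j\le h-3$.

Let $S(x)$ be the sum of the $s_j$ with $j\le R(x)$. Comparing sums with integrals by (3.2), we get

$$(c_1-C\varepsilon)A(R_h)\le1+S\le CA(R_h).\tag{3.10}$$

**Step 4: summation.** Since $|j-R_h|\le|j-R|+1$ for $0\le j\le h+1$, summing (3.9) gives

$$|\nabla U-S\Lambda|\le C\rho(R_h).$$

With (3.8) and (3.10), this proves the gradient bound.

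Let $x\in Z$ and $0<\tau\le1$. Let $\xi$ be either $(\tau x',x_n)$ or $(x',\tau x_n)$. Then $0\le R(\xi)-R(x)\le\log(1/\tau)$, so

$$|\nabla U(\xi)-S(x)\Lambda|\le C\big(1+\log\tfrac1\tau\big)\tau^{-1/50}\rho(R_h(x)).$$

By symmetry, $U_r=0$ on $\{r=0\}$ and $U_z=0$ on $\{z=0\}$. Integrating in $\tau$ gives

$$U_r/r=S+O(\rho(R_h)),\qquad-U_z/z=(n-1)S+O(\rho(R_h)).$$

On $Z$, the field $\bar u+W+Y$ contributes $1+O(\varepsilon)$ to $a$ and $n-1+O(\varepsilon)$ to $b$. Now (3.6) follows from (3.10) and $\rho\le4\varepsilon A$. ∎

We now fix

$$c_0=c_1/2,\qquad\varepsilon=\min\{1/200,\ c_1/(200C_1)\}.$$

Then (3.6) implies $a\ge c_0A(R_h)$ and $|b-(n-1)a|\le a/20$. Only $N$ remains free.

## 4. The fixed-point map

Define $h(t)$ by

$$\dot h=\tfrac{c_0}2A(h),\qquad h(0)=N .$$

It tends to infinity at the time $T=\frac2{c_0}\int_N^\infty dR/A$, and we set $h(T)=\infty$. By (3.3), $T\to0$ as $N\to\infty$. Below, $R_h$ means $R_{h(t)}$.

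Let $\mathcal U$ be the set of $u\in L^2(\Omega\times(0,T))$ such that, for almost every $t$, the field $u(t)$ is symmetric, Lipschitz, divergence free, zero on $\partial\Omega$, and satisfies

$$|\nabla u|\le C_1A(R_h)\quad\text{in }\Omega,\tag{4.1}$$

$$a\ge c_0A(R_h),\qquad|b-(n-1)a|\le a/20\quad\text{in }Z.\tag{4.2}$$

The set $\mathcal U$ is closed and convex. It is nonempty: apply Lemma 3.1 with $W=0$ and $F=\rho(R)\mathbf 1_{\{0\le R\le h(t)\}}$.

By (3.2) and (4.1), $\|\nabla u(t)\|_{20}\le C$ on $\mathcal U$, and hence $|u|\le C$. In particular $\mathcal U$ is bounded. We also have $a\ge-C$ everywhere. In $Z$ this follows from (4.2). Where $r\ge1$ it follows from $|u|\le C$. Where $z\ge1$ it follows from (4.1), after extending $u$ by zero.

For $u\in\mathcal U$, let $X_t$ be its flow. For $t<T$ this is a volume-preserving bi-Lipschitz map commuting with $G$. Since $u$ is bounded, trajectories extend continuously to $t=T$. Take $N$ so large that, for every $u\in\mathcal U$,

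$$|X_t(y)-y|\le\tfrac1{100},\qquad r(X_t(y))\ge\tfrac12r(y),\qquad\kappa T\le\tfrac1{10}.\tag{4.3}$$

### The singular part

Consider a label $y$ with $R(y)\ge1$ and $r(y)z(y)>0$. Its trajectory stays in $Z$, and $r$ increases along it. By (4.1), $a$ and $b$ are bounded along it, so $rz>0$ up to and including time $T$. By (4.2),

$$\dot\zeta=a+b\ge a>0,\qquad n|\dot\lambda|=|b-(n-1)a|\le\dot\zeta/20.\tag{4.4}$$

Let $t^*=t^*(y)$ be the unique time in $[0,T]$ at which $|\zeta|$ is smallest. This is the time at which the particle crosses the cone $r=z$, if it does cross. Let $\lambda^*$ be the value of $\lambda$ at time $t^*$.

Fix a continuous function $\chi:[-\infty,\infty)\to[0,1]$ with $\chi=1$ on $[-\infty,0]$ and $\chi=0$ on $[1,\infty)$. Define

$$
g(y)=\chi(2-R(y))\;\chi(\zeta(y))\;\chi(\lambda^*-h(t^*))\;\rho(\lambda^*)e^{n\lambda^*},
$$

and put $g=0$ for all other labels. Define $f^\sharp$ by

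$$f^\sharp(X_t(y),t)=e^{-\kappa t}g(y).$$

**Lemma 4.1.** *For every $t<T$, the function $f^\sharp(t)$ is $h(t)$-admissible.*

*Proof.* Let $R,\zeta,\lambda$ denote the values at $X_t(y)$. The number $\zeta(t^*)$ lies between $0$ and $\zeta$. So (4.4) and (3.1) give

$$n|\lambda^*-\lambda|\le|\zeta|/20,\qquad|\lambda^*-R|\le2|\zeta|.\tag{4.5}$$

The function $F=r^{n-1}zf^\sharp$ is the product of $e^{-\kappa t}$, the three cutoffs, and $\rho(\lambda^*)e^{n(\lambda^*-\lambda)}$. By (3.2) and (4.5),

$$e^{-|\zeta|/10}\rho(R)\le\rho(\lambda^*)e^{n(\lambda^*-\lambda)}\le e^{|\zeta|/10}\rho(R).\tag{4.6}$$

To prove (3.4), it remains to show that $R<h(t)+1$ whenever $g(y)\ne0$. For such a label, $\lambda^*<h(t^*)+1$.

*Case $\zeta\ge0$.* Here $t^*\le t$, and $R=-\log r$ decreases on $[t^*,t]$. Hence

$$R\le R(t^*)\le\lambda^*<h(t^*)+1\le h(t)+1 .$$

*Case $\zeta<0$.* Here $t^*>t$. On $[t,t^*]$ we have $R=-\log z$ and $\dot R=b\ge a/2$. Thus $\dot R\ge\frac{c_0}2A(h)=\dot h$ whenever $R\ge h$. If $R\ge h+1$ at time $t$, this inequality therefore persists on $[t,t^*)$. If $t^*<T$, it gives $\lambda^*\ge R(t^*)\ge h(t^*)+1$, a contradiction. If $t^*=T$, it gives $R\to\infty$, which contradicts $r\ge r(y)>0$.

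To prove (3.5), suppose that $-1\le\zeta\le0$ and $3\le R\le h(t)-2$. Then $R(y)\ge2$ by (4.3), and $\zeta(y)\le0$ by (4.4). Also $t^*\ge t$, so

$$\lambda^*\le R+2\le h(t)\le h(t^*).$$

All three cutoffs equal $1$, and (4.6) gives $F\ge e^{-1/5}\rho(R)\ge\rho(R)/2$. ∎

### The regular part

Let $\bar f=r^{2-n}\operatorname{rot}(\bar u-\alpha^2\Delta\bar u)$. This function is Lipschitz, and $KP\bar f=\bar u$ by Lemma 2.2(a). With $\omega=\operatorname{rot}u$, define

$$
f^\flat(X_t(y),t)=e^{-\kappa t}\bar f(y)+\kappa\int_0^te^{-\kappa(t-\tau)}(r^{2-n}\omega)(X_\tau(y),\tau)\,d\tau .\tag{4.7}
$$

We have $|e^{-\kappa t}\bar f(y)-\bar f(X_t(y))|\le C(1+\kappa)T$. By (4.3), volume preservation and Hölder's inequality, the integral term has $L^{5/3}$ norm at most

$$C\kappa T\,\|r^{2-n}\|_{L^{20/11}(\Omega)}\sup_\tau\|\omega(\tau)\|_{20}\le C\kappa T .$$

Since $W^{3,5/3}\subset C^1(\overline\Omega)$, Lemma 2.2(a) gives

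$$\|KPf^\flat(t)-\bar u\|_{C^1}\le C(1+\kappa)T\le\varepsilon\tag{4.8}$$

once $N$ is large enough. Fix any such $N$ and define

$$\mathcal F(u)(t)=KPf(t),\qquad f=f^\sharp+f^\flat .$$

By Lemmas 3.1 and 4.1 and (4.8), $\mathcal F(u)(t)$ satisfies (4.1), (4.2) and (3.6) for every $t<T$.

## 5. Proof of Theorem 1

Constants may now depend on $N$ and $\nu$, and on a time $T'<T$, except in Step 4.

**Step 1: $\mathcal F$ has a fixed point.** Let $\varphi=\nabla^\perp\Psi$ be a symmetric test field. By (2.3),

$$
\begin{aligned}\langle\mathcal F(u)(t),\varphi\rangle=\int f(t)\Psi={}&e^{-\kappa t}\int(g+\bar f)\,\Psi\circ X_t\\&+\kappa\int_0^te^{-\kappa(t-\tau)}\int r^{2-n}\omega(\tau)\,\Psi\circ X_t\circ X_\tau^{-1}\,dx\,d\tau .\end{aligned}\tag{5.1}
$$

For $t\le T'$ we have $|u_r|\le Cr$ and $|u_z|\le Cz$. Hence

$$|\Psi\circ X_t|+|(u\cdot\nabla\Psi)\circ X_t|\le Cr^{n-1}z.\tag{5.2}$$

By (3.4) at $t=0$, the function $r^{n-1}zg$ has an integrable majorant independent of $u$. So (5.1) is locally Lipschitz in $t$. In particular $\mathcal F(u)$ is measurable, and $\mathcal F$ maps $\mathcal U$ to itself.

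Suppose that $u_k\rightharpoonup u$ weakly in $L^2$, with $u_k\in\mathcal U$. Then $u\in\mathcal U$. For $t\le T'$,

$$\int_0^t(u_k-u)(X_\tau(y),\tau)\,d\tau\to0 .$$

Indeed, the uniform Lipschitz bound lets us replace point values by averages over small balls, and weak convergence applies to those averages. Gronwall's inequality and equicontinuity show that the flows and their inverses converge uniformly for $t\le T'$. Since $|u_k|\le C$, trajectories converge uniformly on all of $[0,T]$.

The minimizer $t^*(y)$ is unique. Therefore $t_k^*\to t^*$, $\lambda_k^*\to\lambda^*$, and $g_k\to g$ pointwise. The first term in (5.1) converges by dominated convergence. In the second, $\omega_k\to\omega$ weak-$*$ in $L^\infty(\Omega\times(0,t))$, and the remaining factor converges in $L^1$.

Thus $\mathcal F(u_k)(t)\to\mathcal F(u)(t)$ weakly in $H^1$, and hence strongly in $L^2$, for every $t<T$. By bounded convergence, $\mathcal F(u_k)\to\mathcal F(u)$ in $L^2(\Omega\times(0,T))$. So $\mathcal F$ is continuous and compact, and Schauder's theorem gives a fixed point $u$. We take the representative with $u(t)=KPf(t)$ for every $t<T$.

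**Step 2: the equation.** By (5.2) we may differentiate (5.1):

$$\frac d{dt}\int f\Psi=\int f\,u\cdot\nabla\Psi-\kappa\int f\Psi+\kappa\int r^{2-n}\omega\Psi .$$

The field $v=u-\alpha^2\Delta u$ differs from $Pf$ by a gradient. By (2.2) and (2.3), the three integrals on the right equal $\int v\cdot[u,\varphi]$, $\int v\cdot\varphi$ and $\int u\cdot\varphi$. This is (2.1).

**Step 3: regularity.** Fix $T'<T$ and a small $\sigma>0$. The fixed point satisfies (3.6), and $(\rho+\varepsilon)/A\to0$ at infinity. Hence

$$|b-(n-1)a|\le\sigma a+C_\sigma\qquad\text{in }Z\times[0,T).$$

Integrating between $t$ and $t^*$ improves the first bound in (4.5) to

$$n|\lambda^*-\lambda|\le\sigma|\zeta|+C_\sigma .$$

Let $t\le T'$. On the support of $f^\sharp(t)$ we have $R\le h(T')+1$. Since $\rho$ grows polynomially and $\lambda^*\le R+2|\zeta|$, we get $\rho(\lambda^*)\le C_\sigma e^{\sigma|\zeta|}$. Therefore $F\le C_\sigma e^{2\sigma|\zeta|}$.

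Where $\zeta<0$ on this support, $z=m$ is bounded above and below, and so

$$r^{n-2}f^\sharp=F/(rz)\le C_\sigma r^{-1-2\sigma}.$$

Where $\zeta\ge0$ we have $t^*\le t$. Then $\lambda^*\le h(T')+1$, so $f^\sharp$ is bounded there.

Finally, $r^{n-2}f^\flat$ is bounded for $t\le T'$. This follows from (4.7), because $\omega$ is bounded and $r$ changes by a bounded factor along trajectories.

Thus $|r^{n-2}f|\le C_\sigma r^{-1-2\sigma}$ on $[0,T']$ for every small $\sigma$. By Lemma 2.2(b), $u$ is bounded on $[0,T']$ in $W^{2,p}$ for all $p<\infty$, and in $H^s$ for all $s<(n+3)/2$. Weak continuity in time and compact embedding give continuity in each such $H^s$. This proves (a).

**Step 4: the critical norm of the datum.** We have $u_0=\bar u+KPg$, and $g$ is $N$-admissible. If $n=2$, then (3.7) gives

$$\|KPg\|_{H^2}^2\le C\|Pg\|_2^2\le C\sum_{0\le j\le N+1}\rho(j)^2 .$$

If $n=3$, we use that $\zeta\le1$ on the support of $g$. By (3.4),

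$$rg\le C\rho(R)m^{-2}(m/r)^{11/10}.$$

Since $\frac{11}{10}\cdot\frac32<2$ and $W^{3,3/2}\subset H^{5/2}$, Lemma 2.2(a) gives

$$\|KPg\|_{H^{5/2}}^{3/2}\le C\|rg\|_{3/2}^{3/2}\le C\sum_{0\le j\le N+1}\rho(j)^{3/2}.$$

In both cases (3.3) bounds $\|u_0\|_{H^{n/2+1}}$ independently of $N$ and $\nu$.

**Step 5: blow-up.** At a point with $r=z=e^{-h(t)}$, (4.2) gives $u_r\ge c_0A(h)r$. Together with (4.1), this shows

$$c_0A(h(t))\le\|\nabla u(t)\|_\infty\le C_1A(h(t)).$$

As $t\uparrow T$, we have $A(h)\asymp h^5$ and $T-t\asymp h^{-4}$. This gives the rate $(T-t)^{-5/4}$.

The space $H^{n/2+1}$ embeds in the log-Lipschitz class, and $u(0,t)=0$. At the same point we therefore have $|u|\le C\|u\|_{H^{n/2+1}}\,rh$. Hence

$$\|u(t)\|_{H^{n/2+1}}\ge cA(h)/h\to\infty .$$

This proves (c). Since $N$ can be arbitrarily large, (★) and Theorem 1 follow. ∎

## 6. Proof of Theorem 2

In this section $z=x_3$, and no evenness in $z$ is assumed. Fix $T_0,\nu_0<\infty$ and let $0\le\nu\le\nu_0$. Constants may depend on $\Omega,\alpha,u_0,T_0,\nu_0$, but not on $\nu$.

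Let $u\in C([0,T);V^3)$ be the maximal solution given by [15, 19], and consider times $t<\min(T,T_0)$. By uniqueness, $u$ is axisymmetric without swirl. Testing (2.1) with $u$ gives $\|u(t)\|_{H^1}\le C$.

**Step 1: transport.** The field $Q=\operatorname{curl}v\in C([0,T);L^2)$ solves

$$\partial_tQ+u\cdot\nabla Q-Q\cdot\nabla u+\kappa Q=\kappa\operatorname{curl}u .$$

Since $u$ is Lipschitz, $Q$ is given by push-forward along the flow:

$$
Q(t)=e^{-\kappa t}(X_t)_*Q_0+\kappa\int_0^te^{-\kappa(t-\tau)}(X_t\circ X_\tau^{-1})_*\operatorname{curl}u(\tau)\,d\tau.\tag{6.1}
$$

With $q=\operatorname{rot}v$ and $\omega=\operatorname{rot}u$, this reads

$$
\frac qr(X_t(y),t)=e^{-\kappa t}\frac{q_0}r(y)+\kappa\int_0^te^{-\kappa(t-\tau)}\frac\omega r(X_\tau(y),\tau)\,d\tau.\tag{6.2}
$$

Let $w$ be the whole-space Biot–Savart field of the azimuthal field $\mathbf 1_\Omega Q$. The first identity in (2.2) does not require evenness in $z$. It shows that $v-w$ is a gradient, so $u=Kw$.

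Set

$$J(t)=1+\int_0^t\|u_r/r\|_\infty\,d\tau .$$

Up to time $t$, the radius $r$ changes along a trajectory by a factor of at most $e^{J(t)}$. Therefore (6.2) gives

$$\|\omega(t)\|_\infty\le C\|u(t)\|_{H^3}\le C\|q(t)\|_2\le Ce^{J(t)}.\tag{6.3}$$

**Step 2: a bound on $u_r/r$ with no logarithmic loss.** The Green tensor $\mathcal G$ of the Dirichlet Stokes problem in a smooth bounded domain of $\mathbb R^3$ satisfies $|\nabla_x\mathcal G(x,y)|\le C|x-y|^{-2}$; see [16] and [9, Ch. IV].

We have $-\alpha^2\Delta u+\nabla\pi=w-u$, with $\|u\|_6\le C$ and $|w|\le C|x|^{-2}*|q|$. Since $|x|^{-2}*|x|^{-2}=C|x|^{-1}$ in $\mathbb R^3$,

$$|\nabla u(x)|\le C+C\int_\Omega\frac{|q(y)|}{|x-y|}\,dy.\tag{6.4}$$

Extend $u$ by zero. Let $D$ be the horizontal disc centred on the axis whose boundary passes through $x$. By the divergence theorem in $D$, the quantity $|u_r(x)|/r(x)$ is at most the average of $|\nabla u|$ over $D$.

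The average of $|\xi-y|^{-1}$ over $\xi\in D$ is at most $4/r(y)$. Indeed, if $r(y)\ge2r(x)$, then $|\xi-y|\ge r(y)/2$. Otherwise the average is at most $2/r(x)\le4/r(y)$.

For any measurable $B\subset\Omega$, the Cauchy–Schwarz inequality gives $\int_B|q(y)||\xi-y|^{-1}dy\le C|B|^{1/6}\|q\|_2$. Splitting the integral in (6.4), we obtain

$$\|u_r/r\|_\infty\le C+C\int_{\Omega\setminus B}\frac{|q|}r+C|B|^{1/6}\|q\|_2.\tag{6.5}$$

**Step 3: closing the estimate.** Fix $t$, and take

$$\eta=e^{-3J(t)},\qquad B=X_t(\Omega\cap\{r<\eta\}).$$

Then $|B|\le C\eta^2$, so the last term in (6.5) is bounded, by (6.3). Also

$$\|r^{-1}\|_{L^2(\Omega\cap\{r\ge\eta\})}\le C\sqrt{J(t)},\qquad\|r^{-1}\|_{L^1(\Omega\cap\{r<\eta\})}\le C\eta .$$

For $\tau\le t$, the energy bound and (6.3) then give

$$\|\omega(\tau)/r\|_1\le C\sqrt{J(t)}+C\eta e^{J(t)}\le C\sqrt{J(t)}.$$

By (6.2),

$$\int_{\Omega\setminus B}\frac{|q(t)|}r\le\int_{\Omega\cap\{r\ge\eta\}}\frac{|q_0|}r+\kappa\int_0^t\Big\|\frac{\omega(\tau)}r\Big\|_1d\tau\le C\sqrt{J(t)} .$$

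Hence $\dot J\le C\sqrt J$. So $J$ and $\|u\|_{H^3}$ are bounded on $[0,\min(T,T_0))$, uniformly for $\nu\le\nu_0$.

Suppose that $T\le T_0$. Then $u$ is uniformly Lipschitz up to time $T$, and (6.2) shows that $q(t)$ converges in $L^2$ as $t\uparrow T$. Thus $u(t)$ converges in $V^3$, and the local theorem continues the solution past $T$. This contradicts maximality. Since $T_0$ was arbitrary, the $H^3$ solution is global.

**Step 4: higher regularity and the inviscid limit.** Apply the computation of Lemma 2.1 to $u^\nu-u^0$, treating $\nu\Delta u^\nu$ as a force. It gives $\|u^\nu-u^0\|_{H^1}\le C\nu$ on $[0,T_0]$. By interpolation, $u^\nu\to u^0$ in $C([0,T_0];H^\sigma)$ for $5/2<\sigma<3$.

We use the following standard facts for $\sigma>5/2$ [3, 11], after extending our fields to $\mathbb R^3$ by a bounded extension operator.

* The $H^\sigma$ diffeomorphisms form a topological group $\mathcal D^\sigma$.
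* The flow depends continuously on the velocity, as a map from $L^1([0,T_0];H^\sigma)$ to $C([0,T_0];\mathcal D^\sigma)$.
* Composition $H^{\sigma'}\times\mathcal D^\sigma\to H^{\sigma'}$ is continuous for $0\le\sigma'\le\sigma$.

Consequently the right side of (6.1) depends continuously on $(u,\kappa)\in C([0,T_0];V^\sigma)\times[0,\infty)$, with values in $C([0,T_0];H^{\sigma'})$, where $\sigma'=\min(s-3,\sigma-1)$. The div–curl estimate for the Leray projection of $v$, followed by the Stokes estimate, gives

$$\|u\|_{H^{\sigma'+3}}\le C\big(\|Q\|_{H^{\sigma'}}+\|u\|_{H^2}\big).$$

So regularity and convergence in $C([0,T_0];H^\sigma)$ imply the same in $C([0,T_0];H^{\min(s,\sigma+2)})$. After finitely many steps we reach $H^s$. ∎
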